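\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Oc}{\mathcal O}

\begin{document}

\title{Determinacy with Infinitely Many Commodities:\\ A Theorem and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The known theorems on the generic determinacy of Walrasian equilibrium with infinitely many commodities restrict the smoothness or the curvature of utility. This paper asks whether concavity alone suffices. It does if the masses of the finitely many consumer types are counted among the parameters. In any commodity space, given a desirable bundle and the usual closedness condition, almost every economy has finitely many equilibrium utility profiles. In standard ordered spaces, these profiles generically vary continuously with all masses and endowments. Concavity does not suffice if the masses are held fixed. We construct two continuously differentiable, strictly concave utility functions on $\ell^1_+$ that give uncountably many equilibria for a set of endowments that is not shy.

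\bigskip
\noindent{\it JEL Classification:} C62, D51

\noindent{\it 2020 Mathematics Subject Classification:} 91B50, 47H05, 28C20

\noindent{\it Running Title:} Determinacy with Infinitely Many Commodities

\newpage
\tableofcontents
\newpage

\begin{quote}\small
{\it The most important new condition we introduce, quadratic concavity, rules out preferences in which goods are perfect substitutes globally, locally, or asymptotically.}\hfill Shannon and Zame (2002)

\medskip
{\it Consumption of a good at one point in time is a substitute for consumption of the same good an instant earlier or later.}\hfill Riedel (2002)
\end{quote}

\section{Introduction}

Debreu (1970) proved that an exchange economy with finitely many commodities and smooth demand has finitely many equilibria for almost every endowment. Comparative statics rests on this theorem. Time, uncertainty and product differentiation, however, lead to infinitely many commodities. There demand functions may not exist, the positive cone may have no interior, and there is no Lebesgue measure on endowments. Mas-Colell and Zame (1991) survey these difficulties.

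Later work has met them by adding hypotheses. Kehoe and Levine (1985) use smooth, additively separable utilities. Smoothness and separability also underlie Chichilnisky and Zhou (1998) and Covarrubias (2008). Shannon (1999) treats non-separable preferences on sequence spaces through Lipschitz conditions on the excess savings equations. The most general theorem we know is that of Shannon and Zame (2002). They fix the aggregate endowment, assume differentiability and a lower bound on curvature called {\it quadratic concavity}, and show that determinate distributions of the endowment are prevalent in the sense of Anderson and Zame (2001). Riedel (2002) needs a separate argument for preferences with local substitution, whose price space is not a lattice.\footnote{For finitely many commodities, concave utilities are treated under additional hypotheses by Rader (1973) and Pascoa and Werlang (1999). Rigotti and Shannon (2012) treat ambiguity aversion with finitely many states.}

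This leaves a basic question. Is determinacy with infinitely many commodities a consequence of concavity, or does it depend on smoothness and curvature? The distinction matters because perfect substitutes violate the curvature hypothesis, while perfect complements and maxmin expected utility violate the smoothness hypothesis.

We answer the question, and the answer turns on the list of parameters. Suppose there are $m$ types of consumers, with masses $s_1,\dots,s_m$, and fix one desirable bundle $v$. Theorem~\ref{t1} shows that for {\it every} endowment profile, almost every choice of the masses and of additions $b_iv$ to the endowments gives finitely many equilibrium utility profiles, under the usual closedness condition. The commodity space is an arbitrary vector space, and the utilities are arbitrary concave functions. Theorem~\ref{t2} adds continuous and differentiable comparative statics in standard ordered spaces. Theorem~\ref{t3} shows that the masses cannot be dropped from the list. With the masses fixed, prevalence of determinacy fails for continuously differentiable, strictly concave utilities. It fails whether the aggregate endowment is fixed or is allowed to vary.

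The positive results come from eliminating prices. Consider the least amount of $v$ with which a given population can reach given total utilities. This is a convex function of $2m$ real variables, however many commodities there are. Every equilibrium determines a point of the graph of its subdifferential, and the parameters $(s,b)$ can be read from that point by a smooth map. Convexity makes the graph a Lipschitz set of dimension $2m$, which is exactly the number of parameters.

Several ingredients are borrowed. The use of utilities and welfare weights in place of prices is due to Negishi (1960). The convex function is, up to sign, an aggregate form of the benefit function of Luenberger (1992). With transferable utility, monotonicity of payoffs in the population is known as the law of scarcity; see Engl and Scotchmer (1996). Gretsky, Ostroy and Zame (1999) use genericity in the population for the assignment model. The measure theory of monotone graphs is developed in Alberti and Ambrosio (1999), and is applied to generic convex optimization in Drusvyatskiy and Lewis (2011). What we add is the joint treatment of masses and utilities, which accommodates income effects, and the counterexample.

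Section~\ref{s2} recalls the mathematics we need. Section~\ref{s3} states three theorems and two propositions, and Section~\ref{s4} draws three corollaries. Section~\ref{s5} records the limits of the results. The proofs and the construction of the counterexample are in the Appendix.

\section{Mathematical Antecedents}\label{s2}

\subsection{Minty's Parametrization and the Area Formula}

A set $M\subseteq\R^d\times\R^d$ is {\it monotone} if $(\xi-\xi')\cdot(\eta-\eta')\ge0$ for all $(\xi,\eta),(\xi',\eta')\in M$. For such points,
\begin{equation}\label{minty}
|\xi-\xi'|^2+|\eta-\eta'|^2\le|(\xi+\eta)-(\xi'+\eta')|^2 .
\end{equation}
Hence $(\xi,\eta)\mapsto\xi+\eta$ is injective on $M$ and has a $1$-Lipschitz inverse. This is the observation of Minty (1962). We combine it with two consequences of Rademacher's theorem and the area formula; see Evans and Gariepy (1992, Chapter 3).

\begin{itemize}
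\item[(A1)] If $A\subseteq\R^d$ is compact and $\Phi:A\to\R^d$ is $\lambda$-Lipschitz, then $y\mapsto\#\Phi^{-1}(y)$ is measurable and $\int\#\Phi^{-1}(y)\,dy\le\lambda^d\operatorname{vol}(A)$.
\item[(A2)] Let $\Phi$ be a locally Lipschitz map from an open subset of $\R^d$ to $\R^d$, and let $N$ be a null set. For almost every $y$, the set $\Phi^{-1}(y)$ misses $N$, and $\Phi$ has an invertible derivative at each of its points.
\end{itemize}

\subsection{Anderson and Zame's Notion of Genericity}

Let $Y$ be a completely metrizable convex subset of a topological vector space, and let $E\subseteq Y$ be universally measurable. The set $E$ is {\it shy in $Y$} if the following holds for every $c\in Y$, every $\varepsilon>0$ and every neighborhood $V$ of $c$. There is a regular Borel probability measure, with compact support contained in $V\cap(c+\varepsilon(Y-c))$, that vanishes on every translate of $E$.

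The set $E$ is {\it finitely shy in $Y$} if Lebesgue measure on some finite-dimensional subspace vanishes on every translate of $E$ but not on every translate of $Y$. Finitely shy sets are shy (Anderson and Zame, 2001). The complement in $Y$ of a (finitely) shy set is called {\it (finitely) prevalent}.

\section{The Theory}\label{s3}

\subsection{On the Finiteness of Equilibria}

Let $L$ be a real vector space. Each type $i=1,\dots,m$ has a non-empty convex consumption set $X_i\subseteq L$ and a concave utility function $u_i:X_i\to\R$. Throughout, $v\in L$ is a bundle with the following property.

\smallskip
\noindent{\bf (D)} {\it For all $i$, $x\in X_i$ and $t>0$, we have $x+tv\in X_i$ and $u_i(x+tv)>u_i(x)$.}
\smallskip

An {\it economy} is a pair $(s,e)$ of masses $s\in\R^m_{++}$ and per capita endowments $e\in\prod_iX_i$. An allocation $x\in\prod_iX_i$ is {\it feasible} if $\sum_is_ix_i=\sum_is_ie_i$. An {\it equilibrium} consists of a feasible allocation $x$ and a linear functional $p$ on $L$ such that each $x_i$ maximizes $u_i$ on $\{y\in X_i:p\cdot y\le p\cdot e_i\}$. Let $\U(s,e)\subseteq\R^m$ be the set of equilibrium utility profiles $(u_i(x_i))_i$.\footnote{We do not require $p$ to be continuous. The finiteness results therefore hold for any narrower choice of price space.}

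The next property is a form of the closedness condition of Mas-Colell (1986).

\smallskip
\noindent{\bf (C)} {\it The utility profiles of the feasible allocations with $u_i(x_i)\ge u_i(e_i)$ for all $i$ form a bounded set. Every point of its closure is weakly dominated by the utility profile of a feasible allocation.}
\smallskip

Property (C) holds in every economy if $L$ is ordered, $X_i=L_+$, and some Hausdorff vector topology makes the order intervals compact and the $u_i$ upper semicontinuous on them. Indeed, the feasible allocations then form a compact set.

For $e\in L^m$ and $b\in\R^m$, write $e+bv=(e_i+b_iv)_i$.

\begin{definition}
A set $N$ of economies is {\it negligible} if, for every $e\in L^m$, the set $\{(s,b):(s,e+bv)\in N\}$ has Lebesgue measure zero in $\R^{2m}$.
\end{definition}

Apart from measurability, this is finite shyness with respect to the subspace $\R^m\times(\R v)^m$.

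\begin{theorem}\label{t1}
Outside a negligible set of economies, $\U(s,e)$ is at most countable, and it is finite whenever the economy satisfies {\rm(C)}.
\end{theorem}

A familiar economy shows the masses at work.

\begin{example}
Let two types have the utility function $\min\{x^1,x^2\}$ on $\R^2_+$, and let $v=(1,1)$, $e_1=(2,1)$ and $e_2=(1,2)$. If $s_1=s_2$, every price $(q,1-q)$ with $q\in[0,1]$ is an equilibrium price of $(s,e+bv)$, and it gives type $1$ the utility $1+b_1+q$. No choice of $b\ge0$ removes this indeterminacy. If $s_1\neq s_2$, the more abundant good is free and the equilibrium utility profile is unique.
\end{example}

We now describe the structure behind the theorem. Say that an endowment profile $e$ has {\it slack} if $e_i-\varepsilon v\in X_i$ for some $\varepsilon>0$ and all $i$. For any $e\in L^m$, let $B_e$ be the open set of those $b\in\R^m$ for which $e+bv$ has slack.

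Take an equilibrium $(x,p)$ of $(s,e+bv)$ with $b\in B_e$, and put $U_i=u_i(x_i)$. Lemma~\ref{l1} in the Appendix shows that we may normalize $p\cdot v=1$, and that there are {\it multipliers} $\alpha_i>0$ with
\begin{equation}\label{kt}
p\cdot(x_i-e_i)=b_i,\qquad \alpha_i\bigl(u_i(y)-U_i\bigr)\le p\cdot(y-x_i)\quad\text{for all }y\in X_i .
\end{equation}
Define
\[
w_i=s_iU_i,\qquad \sigma_i=\alpha_iU_i-b_i,\qquad \xi=(s,w),\qquad \eta=(-\sigma,\alpha).
\]
Let $M_e\subseteq\R^{2m}\times\R^{2m}$ be the set of all pairs $(\xi,\eta)$ that arise in this way, as $s$, $b$, the equilibrium and the multipliers vary. The parameters $(s,b)$ are recovered by the smooth map
\[
\Pi(\xi,\eta)=\bigl(s,\ (\alpha_iw_i/s_i-\sigma_i)_i\bigr).
\]
Finally, for $s\gg0$ and $w\in\R^m$, put
\[
F_e(s,w)=\inf\Bigl\{t\in\R:\ \sum_is_i(x_i-e_i)=tv\text{ for some }x\in\prod_iX_i\text{ with }s_iu_i(x_i)\ge w_i\text{ for all }i\Bigr\}.
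\]

\begin{proposition}\label{p1}
Let $e\in L^m$.
\begin{itemize}
\item[\rm(a)] If $(\xi,\eta)\in M_e$, then $\eta\cdot\xi=F_e(\xi)$, and $\eta\cdot\xi'\le F_e(\xi')$ for all $\xi'$. In particular, $M_e$ is monotone.
\item[\rm(b)] For $R\ge1$, let $N_R(s,b)$ count the profiles in $\U(s,e+bv)$ that come from an equilibrium with $|U_i|\le R$ and multipliers $\alpha_i\le R$. On $[1/R,R]^m\times(B_e\cap[-R,R]^m)$, the function $N_R$ is bounded above by a measurable function whose integral is at most a constant that depends only on $m$ and $R$.
\end{itemize}
\end{proposition}

The constant in (b) does not depend on the commodity space, the preferences or the endowments.

\subsection{On the Continuity of Equilibria}

Finiteness does not by itself make equilibria persist under perturbation. For this we use a standard setting.

\smallskip
\noindent{\bf (S)} {\it $L$ is an ordered vector space with order unit $v$, $X_i=L_+$, and each $u_i$ is non-decreasing. In some Hausdorff vector topology $\tau$, the order intervals are compact and each $u_i$ is upper semicontinuous on them.}
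\smallskip

Under (S) we measure endowments by $\|z\|=\inf\{t>0:-tv\le z\le tv\}$.

\begin{theorem}\label{t2}
Assume {\rm(S)}. Every economy $(s,e)$ outside a negligible set has slack and satisfies the following.
\begin{itemize}
\item[\rm(a)] $\U(s,e)$ is finite.
\item[\rm(b)] The correspondence $\U$ is upper and lower hemicontinuous at $(s,e)$ with respect to all masses and all endowments.
\item[\rm(c)] There is a finite list of profiles $U^j$ and linear maps $D^j:\R^{2m}\to\R^m$ such that, as $(s',b)\to(s,0)$, the Hausdorff distance between $\U(s',e+bv)$ and $\{U^j+D^j(s'-s,b)\}_j$ is $o(|s'-s|+|b|)$.\footnote{Existence is a separate matter, and we do not use it. The distance between two empty sets is taken to be zero.}
\end{itemize}
\end{theorem}

Perfect substitutes can make allocations indeterminate for trivial reasons. When this is excluded, the results pass from utilities to allocations.

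\begin{proposition}\label{p2}
Suppose the $u_i$ are strictly concave and $e$ has slack. Then each profile in $\U(s,e)$ comes from exactly one feasible allocation. Under {\rm(S)}, if $(s^n,e^n)\to(s,e)$ and equilibrium profiles of $(s^n,e^n)$ converge to $U\in\U(s,e)$, then the corresponding allocations converge in $\tau$ to the allocation of $U$.
\end{proposition}

\subsection{On Fixed Populations}

The literature keeps one consumer of each type and varies only the endowments. In that parameter space, concavity is not enough.

\begin{theorem}\label{t3}
There are two continuously Fr\'echet differentiable, strictly concave utility functions on $\ell^1_+$, with all marginal utilities at least $1/2$, that have the following properties. Let $s=(1,1)$, and let $E$ be the set of endowment profiles that have uncountably many equilibrium utility profiles, supported by prices in $\ell^\infty$. Then
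\begin{itemize}
\item[\rm(a)] $E$ contains a Borel set that is not shy in $\ell^1_+\times\ell^1_+$;
\item[\rm(b)] $E$ is residual in a non-empty relatively open subset of $\ell^1_+\times\ell^1_+$;
\item[\rm(c)] for some strictly positive $\omega\in\ell^1$, $E$ contains a Borel set that is not shy in the set of divisions $\{e\in\ell^1_+\times\ell^1_+:e_1+e_2=\omega\}$.
\end{itemize}
\end{theorem}

Part (c) concerns the parameter space of Shannon and Zame. Part (a) is the more demanding statement, since it shows that perturbing the aggregate endowment does not restore prevalence.

\section{The Theory Applied}\label{s4}

We turn to three settings of the earlier literature. In the first two, the space of economies is $\R^m_{++}\times L_+^m$, and negligibility becomes finite prevalence.

\subsection{Bounded Consumption Plans: Bewley (1972)}

\begin{corollary}\label{c1}
Let $L=L^\infty(\mu)$ for a $\sigma$-finite measure $\mu$, and let $X_i=L_+$ and $v=\mathbf 1$. Suppose the $u_i$ are concave, non-decreasing and Mackey upper semicontinuous, and satisfy {\rm(D)}. Then the economies at which $\U$ is finite and continuous form a finitely prevalent set.
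\end{corollary}

No separability over dates or states is assumed. Concave recursive utilities and maxmin expected utilities are covered whenever they meet these hypotheses.

\subsection{Banach Lattices: Shannon and Zame (2002)}

\begin{corollary}\label{c2}
Let $L$ be a separable Banach lattice with weakly compact order intervals, and let $X_i=L_+$. Suppose the $u_i$ are concave, continuous and non-decreasing, and satisfy {\rm(D)} for some $v\in L_+$. Then $\U$ is finite on a finitely prevalent set of economies.
\end{corollary}

This covers $\ell^q$ and the separable spaces $L^q$ for $1\le q<\infty$, where the positive cone has empty interior. In particular, it covers the utilities of Theorem~\ref{t3}. For those utilities, finiteness is prevalent in masses and endowments together, but not in endowments alone.

\subsection{Homothetic Preferences}

A change of masses can also be read as a change of units. The economy $(s,e)$ has the same equilibrium utilities as the economy with one consumer of each type, consumption sets $s_iX_i$, utilities $u_i(\cdot/s_i)$ and endowments $s_ie_i$. For homogeneous utilities this leaves preferences unchanged, so only endowments need to move.

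\begin{corollary}\label{c3}
Suppose each $X_i$ is a cone, each $u_i$ is homogeneous of degree one, and every economy satisfies {\rm(C)}. Fix $e\in\prod_iX_i$. For almost every $(s,b)\in\R^{2m}_{++}$, the economy with one consumer of each type and endowments $s_ie_i+b_iv$ has finitely many equilibrium utility profiles.
\end{corollary}

\section{Concluding Remarks}\label{s5}

We close with two remarks. The first concerns the role of the masses. Budget constraints involve the values $p\cdot(x_i-e_i)$, and with infinitely many commodities these can oscillate rapidly along the Pareto frontier. Earlier work controls them by assumptions on utility. Here they are simple functions of a subgradient of $F_e$, and convexity controls them for almost every population.

The second concerns what we have not proved. Theorems~\ref{t1} and~\ref{t2} do not contain the theorem of Shannon and Zame, whose parameter space is smaller; Theorem~\ref{t3} shows that no theorem assuming only concavity could. Our theorems count utility profiles and, under strict concavity, allocations. They do not count prices. Finally, with fixed masses and arbitrary concave utilities, we do not know whether the endowments with finitely many equilibrium utility profiles are at least dense.

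\appendix
\section{Appendix}

\subsection{Proofs of the Results}

\begin{lemma}\label{l1}
Let $(x,p)$ be an equilibrium of $(s,e+bv)$ with $b\in B_e$. Then $p\cdot v>0$. If $p$ is scaled so that $p\cdot v=1$, there are $\alpha_i>0$ for which \eqref{kt} holds.
\end{lemma}

\begin{proof}
If $p\cdot v\le0$, then $x_i+v$ is affordable and better than $x_i$. So we may assume $p\cdot v=1$. The budget constraints bind, since otherwise $x_i+tv$ is affordable for small $t>0$. Thus $p\cdot(x_i-e_i)=b_i$.

Consider the convex subset of the plane
\[
\{(r,a):p\cdot y\le r\text{ and }u_i(y)\ge a\text{ for some }y\in X_i\}.
\]
By the optimality of $x_i$, the point $(p\cdot x_i,U_i)$ lies on its boundary. A supporting line gives $\kappa,\alpha_i\ge0$, not both zero, with
\[
\alpha_i(u_i(y)-U_i)\le\kappa\,p\cdot(y-x_i)\quad\text{for all }y\in X_i .
\]
Taking $y=e_i+(b_i-\varepsilon)v\in X_i$ shows that $\alpha_i>0$. Taking $y=x_i+v$ then shows that $\kappa>0$. Divide by $\kappa$.
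\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
(a) Let $(\xi,\eta)\in M_e$ come from $(x,p)$. By \eqref{kt},
\begin{equation}\label{supp}
\alpha_iu_i(y)-\sigma_i\le p\cdot(y-e_i)\quad\text{for all }y\in X_i ,
\end{equation}
with equality at $y=x_i$. Let $\xi'=(s',w')$, and suppose that $s_i'u_i(x_i')\ge w_i'$ and $\sum_is_i'(x_i'-e_i)=t'v$. Put $y=x_i'$ in \eqref{supp}, multiply by $s_i'$ and sum. This gives $\eta\cdot\xi'\le t'$, and hence $\eta\cdot\xi'\le F_e(\xi')$.

Feasibility gives $\sum_is_i(x_i-e_i)=(s\cdot b)v$, so $F_e(\xi)\le s\cdot b=\eta\cdot\xi$. Equality follows. For two points of $M_e$, we therefore have
\[
(\xi-\xi')\cdot(\eta-\eta')=\bigl(F_e(\xi)-\eta'\cdot\xi\bigr)+\bigl(F_e(\xi')-\eta\cdot\xi'\bigr)\ge0 .
\]

(b) The equilibria being counted give points of $M_e$ in the box
\[
Q=\{1/R\le s_i\le R,\ \ |w_i|\le R^2,\ \ |\sigma_i|\le R^2+R,\ \ 0\le\alpha_i\le R\ \text{ for all }i\}.
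\]
Distinct profiles give distinct points. The closure $M'$ of $M_e\cap Q$ is compact and monotone. Let $A=\{\xi+\eta:(\xi,\eta)\in M'\}$. By \eqref{minty}, the inverse map $\Gamma:A\to M'$ is $1$-Lipschitz. The volume of $A$ and the Lipschitz constant of $\Pi$ on $Q$ are bounded in terms of $m$ and $R$. Since $N_R(s,b)\le\#(\Pi\circ\Gamma)^{-1}(s,b)$, the claim follows from (A1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $e\in L^m$. By (D), the set $\{b_i:e_i+b_iv\in X_i\}$ is empty, a half-line or $\R$. Hence the $b$ for which $e+bv$ is an endowment profile without slack form a null set.

By Proposition~\ref{p1}(b), for almost every $(s,b)\in\R^m_{++}\times B_e$ the number $N_R(s,b)$ is finite for all large integers $R$. Fix such a pair. By Lemma~\ref{l1}, every equilibrium profile is counted for some $R$. So $\U(s,e+bv)$ is at most countable.

Now suppose this economy satisfies (C). Equilibrium allocations are individually rational, so their profiles form a bounded set. It remains to bound the multipliers. If they are unbounded, there are equilibria $(x^n,p^n)$ with $|\alpha^n|\to\infty$ and $U^n\to\bar U$. By (C), some feasible $\bar x$ has $u_i(\bar x_i)\ge\bar U_i$ for all $i$. Applying \eqref{kt} with $y=\bar x_i+v$ gives
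\[
\sum_is_i\alpha_i^n\bigl(u_i(\bar x_i+v)-U_i^n\bigr)\le p^n\cdot\sum_is_i(\bar x_i+v-x_i^n)=\sum_is_i .
\]
By (D), each bracket on the left has a strictly positive limit. This contradicts $|\alpha^n|\to\infty$. Hence a single $R$ counts all equilibrium profiles.
\end{proof}

The next three lemmas assume (S). Let $\bar u_i=\sup u_i\in\R\cup\{+\infty\}$. By (D), this supremum is not attained. Let $\Oc$ be the open convex cone
\[
\Oc=\{(s,w):s\gg0\text{ and }w_i<s_i\bar u_i\text{ for all }i\}.
\]

\begin{lemma}\label{l2}
For every $e\in L^m$, the function $F_e$ is finite and convex on $\Oc$, and
\begin{equation}\label{lip}
|F_e(s,w)-F_{e'}(s,w)|\le\sum_is_i\|e_i-e_i'\| .
\end{equation}
Moreover,
\[
M_e=\{(\xi,\eta):\ \xi\in\Oc,\ \ \eta\in\partial F_e(\xi),\ \ \Pi(\xi,\eta)\in\R^m_{++}\times B_e\}.
\]
\end{lemma}

\begin{proof}
For $(s,w)\in\Oc$ and $z\in L$, define
\[
G(s,w,z)=\inf\Bigl\{t:\sum_is_ix_i=z+tv\text{ for some }x\in L_+^m\text{ with }s_iu_i(x_i)\ge w_i\text{ for all }i\Bigr\}.
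\]
Some $t$ is admissible, because $v$ is an order unit and any surplus can be given to type $1$. Every admissible $t$ is at least $-\|z\|$. So $G$ is finite. The infimum is attained, by compactness of order intervals and upper semicontinuity.

The function $G$ is convex: substitute $y_i=s_ix_i$ and use the concavity of $(s_i,y_i)\mapsto s_iu_i(y_i/s_i)$. It is non-increasing in $z$, and $G(\xi,z+tv)=G(\xi,z)-t$. Hence it is $1$-Lipschitz in $z$. Since $F_e(s,w)=G(s,w,\sum_is_ie_i)$, the first assertions follow.

The inclusion $\subseteq$ follows from Proposition~\ref{p1}(a). For the converse, let $\xi=(s,w)\in\Oc$ and $\eta=(-\sigma,\alpha)\in\partial F_e(\xi)$, and suppose $\Pi(\xi,\eta)=(s,b)$ with $b\in B_e$. The function $F_e$ is positively homogeneous and non-decreasing in $w$. Therefore $F_e(\xi)=\eta\cdot\xi$ and $\alpha\ge0$.

Put $H(\xi',z)=G(\xi',\sum_is_i'e_i+z)$. This is a finite convex function on $\Oc\times L$, so its directional derivative at $(\xi,0)$ is a finite sublinear functional on $\R^{2m}\times L$. That functional dominates $\eta$ on $\R^{2m}\times\{0\}$. By the Hahn--Banach theorem, there is a linear functional $p$ on $L$ with
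\[
H(\xi',z)\ge\eta\cdot\xi'-p\cdot z\quad\text{for all }(\xi',z)\in\Oc\times L .
\]
Taking $\xi'=\xi$ and $z=\pm v$ gives $p\cdot v=1$.

Given $y\in L_+^m$ and $s'\gg0$, take $w_i'=s_i'u_i(y_i)$ and $z=\sum_is_i'(y_i-e_i)$. Then $H(\xi',z)\le0$, so
\[
\sum_is_i'\bigl[\alpha_iu_i(y_i)-\sigma_i-p\cdot(y_i-e_i)\bigr]\le0 .
\]
Letting $s'$ tend to the $i$th unit vector yields \eqref{supp}.

Let $x$ attain the infimum $t=F_e(\xi)$. Then
\[
t=\sum_is_i\,p\cdot(x_i-e_i)\ge\sum_is_i\bigl(\alpha_iu_i(x_i)-\sigma_i\bigr)\ge\sum_i(\alpha_iw_i-s_i\sigma_i)=t .
\]
Both inequalities hold term by term, so each term is an equality:
\[
p\cdot(x_i-e_i)=\alpha_iu_i(x_i)-\sigma_i=\alpha_iw_i/s_i-\sigma_i=b_i .
\]
In particular $t=s\cdot b$, and $x$ is feasible for $(s,e+bv)$.

If $\alpha_i=0$, then $\sigma_i=-b_i$, and \eqref{supp} fails at $y=e_i+(b_i-\varepsilon)v$. Hence $\alpha_i>0$ and $u_i(x_i)=w_i/s_i$. Now \eqref{supp} gives \eqref{kt}, which shows that $(x,p)$ is an equilibrium with multipliers $\alpha$. Thus $(\xi,\eta)\in M_e$.
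\end{proof}

\begin{lemma}\label{l3}
Let $e^n\to e$ and $(\xi^n,\eta^n)\in M_{e^n}$. Suppose $\Pi(\xi^n,\eta^n)\to(s,b)\in\R^m_{++}\times B_e$. Then a subsequence of $(\xi^n,\eta^n)$ converges to a point of $M_e\cap\Pi^{-1}(s,b)$.
\end{lemma}

\begin{proof}
The equilibrium bundles lie in a common order interval $[0,cv]$. Hence $u_i(0)\le U_i^n\le u_i(cv)<\bar u_i$, and the $\xi^n$ lie in a compact subset of $\Oc$. By \eqref{lip}, the convex functions $F_{e^n}$ converge to $F_e$ locally uniformly on $\Oc$. So the subgradients $\eta^n$ are bounded, and every cluster point of $(\xi^n,\eta^n)$ lies in the graph of $\partial F_e$. Apply Lemma~\ref{l2}.
\end{proof}

\begin{lemma}\label{l4}
Let $(\xi_0,\eta_0)\in M_e$ and $\theta_0=\xi_0+\eta_0$. On a neighborhood of $(\theta_0,e)$ in $\R^{2m}\times L^m$ there is a continuous map $\gamma(\theta,e')=(\xi,\eta)\in M_{e'}$ with $\xi+\eta=\theta$.
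\end{lemma}

\begin{proof}
Choose a closed ball $K\subseteq\Oc$ centered at $\xi_0$. Let $\xi(\theta,e')$ be the unique minimizer on $K$ of $F_{e'}(\xi)+\frac12|\xi-\theta|^2$. By \eqref{lip}, the objective is jointly continuous, so the minimizer is continuous. It equals $\xi_0$ at $(\theta_0,e)$, and is therefore interior to $K$ at nearby points. There $\eta=\theta-\xi$ belongs to $\partial F_{e'}(\xi)$. Under (S), the condition $b\in B_{e'}$ is open in $(b,e')$. Lemma~\ref{l2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $e\in L^m$. We prove that $(s,e+bv)$ satisfies (a)--(c) for almost every $(s,b)\in\R^m_{++}\times B_e$.

By Lemma~\ref{l4}, the set $\{\xi+\eta:(\xi,\eta)\in M_e\}$ is open. Let $\Gamma$ be the $1$-Lipschitz map from this set onto $M_e$ given by \eqref{minty}. It agrees locally with $\gamma(\cdot,e)$. The map $\Phi=\Pi\circ\Gamma$ is locally Lipschitz. By Rademacher's theorem and (A2), almost every $y=(s,b)$ has the following property: at each point of $\Phi^{-1}(y)$, $\Gamma$ is differentiable and the derivative of $\Phi$ is invertible. Fix such a $y$.

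(a) The fiber $\Phi^{-1}(y)$ is discrete, and it is compact by Lemma~\ref{l3}. So it is a finite set $\{\theta^j\}_j$. The equilibrium profiles are $U^j=\Upsilon(\theta^j)$, where $\Upsilon(\theta)=(w_i/s_i)_i$ is evaluated at $\Gamma(\theta)$.

(b) Upper hemicontinuity follows from Lemma~\ref{l3}. For lower hemicontinuity, fix $j$ and let $A_j$ be the derivative of $\Phi$ at $\theta^j$. On every sufficiently small closed ball of radius $r$ about $\theta^j$,
\[
\bigl|\theta-\theta^j-A_j^{-1}(\Phi(\theta)-y)\bigr|\le r/2 .
\]
If $(y',e')$ is close enough to $(y,e)$, the continuous map
\[
\theta\longmapsto\theta-A_j^{-1}\bigl(\Pi(\gamma(\theta,e'))-y'\bigr)
\]
therefore sends the ball into itself. By Brouwer's theorem it has a fixed point $\theta$. Taking $y'=(s',b)$, we obtain a point $\gamma(\theta,e')\in M_{e'}$ that represents an equilibrium of $(s',e'+bv)$. Its profile is arbitrarily close to $U^j$ when $r$ is small and $(s',e')$ is close to $(s,e)$.

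(c) Keep $e'=e$ and let $y'\to y$. By Lemma~\ref{l3}, every point of $\Phi^{-1}(y')$ is close to some $\theta^j$. By the argument for (b), every $\theta^j$ is close to some point of $\Phi^{-1}(y')$. Since $A_j$ is invertible, the solutions of $\Phi(\theta)=y'$ near $\theta^j$ satisfy, uniformly,
\[
\theta=\theta^j+A_j^{-1}(y'-y)+o(|y'-y|).
\]
The map $\Upsilon$ is differentiable at $\theta^j$. Thus (c) holds with $D^j=\Upsilon'(\theta^j)A_j^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Let $x$ be an equilibrium allocation with profile $U$. By \eqref{kt}, every feasible $y$ satisfies $\sum_is_i\alpha_i(u_i(y_i)-U_i)\le0$. Suppose $x'\ne x$ is feasible and $u_i(x_i')\ge U_i$ for all $i$. By strict concavity, $y=(x+x')/2$ violates this inequality. So $x$ is the only feasible allocation whose profile is at least $U$.

Under (S), the allocations of the economies $(s^n,e^n)$ lie in a $\tau$-compact product of order intervals. Also $e^n\to e$ in $\tau$, since $[-v,v]$ is $\tau$-bounded. Every cluster point is therefore feasible for $(s,e)$, and by upper semicontinuity its profile is at least $U$. Hence it equals $x$.
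\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Concave Mackey upper semicontinuous functions are weak$^*$ upper semicontinuous, so (S) holds with the weak$^*$ topology. By Theorem~\ref{t2}, only measurability remains to be checked.

The economies with slack form an open set. On this set $\U$ is compact-valued and upper hemicontinuous, by Lemma~\ref{l3}. It is therefore a Borel map into the metric space of compact subsets of $\R^m$, with the empty set as an isolated point. The finite sets form an $F_\sigma$ in that space, and the continuity points of $\U$ form a $G_\delta$. The remaining economies, those without slack, form a closed negligible set, and we discard them. The exceptional set is thus Borel and negligible, hence finitely shy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Continuous concave functions on $L_+$ are weakly upper semicontinuous, so (C) holds in every economy. By Theorem~\ref{t1}, it again remains to check measurability. The economies without slack form a negligible Borel set, which we discard.

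Equilibrium prices are positive. Otherwise $p\cdot h<0$ for some $h\ge0$, and $x_i+h+tv$ is affordable and better than $x_i$ for small $t>0$. Positive functionals on a Banach lattice are continuous. Hence, for an economy with slack, equilibrium is equivalent to feasibility together with \eqref{kt} for $b=0$, some $\alpha\gg0$, and all $y$ in a countable dense subset of $L_+$.

These are Borel conditions on $(s,e,x,p,\alpha)$, where the dual of $L$ carries its standard weak$^*$ Borel structure. The economies admitting a sequence of equilibria with distinct profiles therefore form an analytic set, which is universally measurable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
By homogeneity, $x$ is an equilibrium allocation of $(s,e+b'v)$ if and only if $(s_ix_i)_i$ is one for the economy with unit masses and endowments $s_ie_i+s_ib_i'v$. The map $(s,b')\mapsto(s,(s_ib_i')_i)$ is a diffeomorphism of $\R^{2m}_{++}$. Apply Theorem~\ref{t1}.
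\end{proof}

\subsection{The Counterexample}

We prove Theorem~\ref{t3} in five steps. There is a good $0$ and a good $(n,k)$ for each pair of positive integers. A bundle is written $x=(y,(x_{nk}))\in\ell^1_+$.

The idea is as follows. When the first consumer holds a particular amount of a good $(n,k)$, his marginal utility for it oscillates rapidly in $y$. For each $n$ there are infinitely many such goods. A small translation can therefore bring all endowments in a given compact set to the critical amounts at once.

\medskip
\noindent{\it Step 1: The building blocks.} For $n\ge1$, put
\[
c_n=2^{-n},\quad a_n=4^{-n^2},\quad N_n=4^{n^3},\quad \delta_n=\frac{c_n}{9(1+N_n)^2},\quad \varphi_n(y)=9\exp(-y)\sin(N_ny).
\]
For $y\ge0$ we have
\begin{equation}\label{phi}
|\varphi_n|\le9,\qquad \delta_n|\varphi_n'|\le\frac{c_n\exp(-y)}{1+N_n},\qquad \delta_n|\varphi_n''|\le c_n\exp(-y).
\end{equation}
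Let $\rho(t)=\max_{0\le\lambda\le1}(\lambda t-\lambda^2/2)$. This function is convex and $C^1$, vanishes for $t\le0$, and has $\rho'(t)=\min\{1,\max\{t,0\}\}$. On $\R^2_+$ define
\[
g_n(y,t)=c_n\,\rho\Bigl(\frac t{c_n}-2+\exp(-y)\Bigr)+\delta_n\,\rho\Bigl(\frac{t-5c_n}{\delta_n}+\varphi_n(y)\Bigr).
\]
Let $A_n(y,t)$ and $B_n(y,t)$ be the values of $\rho'$ at the first and second arguments, respectively. Then
\[
\partial_tg_n=A_n+B_n,\qquad -\partial_yg_n=c_n\exp(-y)A_n-\delta_n\varphi_n'B_n .
\]
Note that $A_n=0$ for $t\le c_n$, that $A_n=1$ for $t\ge3c_n$, and that $B_n=0$ for $t\le4c_n$. With \eqref{phi}, this gives
\begin{equation}\label{gb}
g_n=0\ \text{ for }t\le c_n,\qquad 0\le\partial_tg_n\le2,\qquad 0\le-\partial_yg_n\le2\min\{c_n,t\}.
\end{equation}

The function $g_n$ is convex. For $t<4c_n$ only the first term is present, and it is a non-decreasing convex function of a convex function. For $t>3c_n$,
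\[
g_n(y,t)=\max_{0\le\lambda\le1}\Bigl[t-\tfrac52c_n+\lambda(t-5c_n)-\tfrac12\delta_n\lambda^2+c_n\exp(-y)+\lambda\delta_n\varphi_n(y)\Bigr],
\]
and each function in brackets is convex by \eqref{phi}. The two regions are relatively open and cover $\R^2_+$, and a locally convex function on a convex set is convex.

\medskip
\noindent{\it Step 2: The utilities.} Let $f(t)=t+1-\exp(-t)$, so that $1<f'\le2$ on $\R_+$. Define
\[
u_1(x)=f(y)+\sum_{n,k}\bigl[f(x_{nk})-a_ng_n(y,x_{nk})\bigr],\qquad u_2(x)=12f(y)+\sum_{n,k}f(x_{nk}).
\]
By \eqref{gb} the sums converge, and both functions are strictly concave.

For fixed $n$, the sum $\sum_kg_n(y,x_{nk})$ is locally a finite sum of $C^1$ functions. By \eqref{gb}, its derivative is bounded on bounded sets, uniformly in $n$. Since $\sum_na_n<\infty$ and $f'$ is Lipschitz, both utilities are continuously Fr\'echet differentiable on $\ell^1_+$. Since $a_n\le1/4$,
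\begin{equation}\label{mu}
\tfrac12\le\partial_{nk}u_1\le2,\qquad 1\le\partial_0u_1\le2+\tfrac12\sum_{n,k}x_{nk}.
\end{equation}
All marginal utilities of $u_2$ are at least $1$.

\medskip
\noindent{\it Step 3: The equilibrium equation.} Write $\omega=e_1+e_2$, and consider the relatively open set
\[
W=\Bigl\{e\in\ell^1_+\times\ell^1_+:\ \tfrac12<e_{1,0}<1,\ \ \sum_{n,k}\omega_{nk}<\tfrac14\Bigr\}.
\]
Fix $e\in W$. For $y\in[0,1]$, let $x_1(y)=(y,(\omega_{nk}))$, and let $p(y)\in\ell^\infty$ be the derivative of $u_1$ at $x_1(y)$. Define the continuous function
\[
Z(y)=p(y)\cdot\bigl(e_1-x_1(y)\bigr)=(e_{1,0}-y)\,p_0(y)-\sum_{n,k}p_{nk}(y)\,e_{2,nk}.
\]
By \eqref{mu}, $Z(0)>0>Z(1)$.

Every zero $y$ of $Z$ gives an equilibrium. Indeed, $Z(y)=0$ implies $y\le e_{1,0}$, so $x_2=\omega-x_1(y)=(\omega_0-y,0)$ is non-negative. Both budgets balance at $p=p(y)$, and $x_1(y)$ is optimal by concavity.

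To see that $x_2$ is optimal, let $q$ be the derivative of $u_2$ at $x_2$. Then $q_0\ge12$ and $q_{nk}=2$. Since $p_0<3$, the number $\lambda=q_0/p_0$ is at least $4$, and so $q_{nk}\le\lambda p_{nk}$. For every $x\ge0$ it follows that
\[
u_2(x)-u_2(x_2)\le q\cdot(x-x_2)\le\lambda\,p\cdot(x-x_2).
\]
Thus $x_2$ is optimal. Distinct zeros give the first consumer distinct utilities.

\medskip
\noindent{\it Step 4: Uncountably many zeros.} Call $n$ {\it critical} for $e$ if there is a $k$ with
\[
|\omega_{nk}-5c_n|<\delta_n\qquad\text{and}\qquad e_{2,nk}>c_n .
\]
Let $E_0$ be the set of $e\in W$ with infinitely many critical $n$. We show that $E_0\subseteq E$.

Fix $e\in E_0$, and write $Z=Z_0+\sum_na_nZ_n$, where
\begin{align*}
Z_0(y)&=(e_{1,0}-y)f'(y)-\sum_{n,k}f'(\omega_{nk})\,e_{2,nk},\\
Z_n(y)&=\sum_k\bigl[-(e_{1,0}-y)\,\partial_yg_n(y,\omega_{nk})+e_{2,nk}\,\partial_tg_n(y,\omega_{nk})\bigr].
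\end{align*}
On $[0,1]$, the function $Z_0$ is $3$-Lipschitz, and $|Z_n|\le1$ for $n\ge1$ by \eqref{gb}. Split $Z_n=\Theta_n+\Lambda_n+R_n$ as follows, with $A_n$ and $B_n$ evaluated at $(y,\omega_{nk})$:
\begin{align*}
\Theta_n&=\sum_ke_{2,nk}B_n,\\
\Lambda_n&=\sum_k\bigl[(e_{1,0}-y)c_n\exp(-y)+e_{2,nk}\bigr]A_n,\\
R_n&=-(e_{1,0}-y)\,\delta_n\varphi_n'\sum_kB_n .
\end{align*}
Only the $k$ with $\omega_{nk}>c_n$ contribute, and there are at most $1/(4c_n)$ of them. As functions of $y$, $A_n$ is $1$-Lipschitz and $B_n$ is $9(1+N_n)$-Lipschitz. Together with \eqref{phi}, these facts show that on $[0,1]$
\[
\operatorname{Lip}\Lambda_n\le1,\qquad |R_n|\le1/N_n,\qquad \operatorname{Lip}Z_n\le9N_n .
\]

Let $n\ge2$ be critical. Take $y',y''\in[0,1]$ with $|y''-y'|\le4\pi/N_n$, $\sin(N_ny')=-1$ and $\sin(N_ny'')=1$. Then $\varphi_n(y')<-3$ and $\varphi_n(y'')>3$. Every term of $\Theta_n$ is non-decreasing in $\varphi_n$, and for the critical $k$ the factor $B_n$ rises from $0$ to $1$. Hence $\Theta_n(y'')-\Theta_n(y')\ge c_n$.

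Use the Lipschitz bounds for the indices below $n$ and the uniform bound for those above $n$. For an absolute constant $C$, we obtain
\begin{equation}\label{osc}
Z(y'')-Z(y')\ge a_nc_n-C\Bigl(\frac{N_{n-1}}{N_n}+a_{n+1}\Bigr).
\end{equation}
Both $N_{n-1}/N_n=4^{-3n^2+3n-1}$ and $a_{n+1}=4^{-(n+1)^2}$ are $o(a_nc_n)$. So the right side of \eqref{osc} is strictly positive for large $n$.

Call an interval $[l,r]\subseteq[0,1]$ {\it falling} if $Z(l)>0>Z(r)$. We claim that every falling interval contains points $y_1<y_2$ with $Z(y_1)<0<Z(y_2)$. Suppose not, and let $y^*=\sup\{y\in[l,r]:Z(y)>0\}$. Then $l<y^*<r$, $Z\ge0$ on $[l,y^*]$, and $Z\le0$ on $[y^*,r]$. For a large critical $n$, choose $y'\in[l,y^*]$ and $y''\in[y^*,r]$ as above. Then \eqref{osc} gives $Z(y'')>Z(y')$, a contradiction.

Thus every falling interval contains two disjoint falling intervals, $[l,y_1]$ and $[y_2,r]$. Starting from $[0,1]$, we obtain an infinite binary tree of nested intervals, each containing a zero of $Z$. By compactness, every branch contains a zero, and different branches give different zeros. Hence $Z$ has uncountably many zeros, and $e\in E$.

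\medskip
\noindent{\it Step 5: The size of $E_0$.} The set $E_0$ is a $G_\delta$ in $W$. Let $K\subseteq W$ be compact. Compactness in $\ell^1$ implies that, for each $n$, there is a $k(n)$ with $\omega_{n,k(n)}<\delta_n$ for all $e\in K$. Let $h$ be the endowment profile that gives the second consumer $5c_n$ units of good $(n,k(n))$ for each $n\ge n_0$, and gives nothing else. Its norm tends to zero as $n_0\to\infty$. For large $n_0$ we have $K+h\subseteq W$, and every $n\ge n_0$ is critical for every point of $K+h$. Therefore
\begin{equation}\label{tr}
K+h\subseteq E_0 .
\end{equation}

By \eqref{tr}, every probability measure with compact support in $W$ gives full measure to a translate of $E_0$. The definition of shyness thus fails at every point of $W$, which proves (a). Taking $K$ to be a single point shows that $E_0$ is dense in $W$, which proves (b).

For (c), use \eqref{tr} to choose a point of $E_0$ whose aggregate endowment $\omega$ is strictly positive and has $\omega_0=2$. Let $Y$ be the set of divisions of $\omega$. Consider the Borel set of those $e\in Y$ with $1/2<e_{1,0}<1$ and $e_{2,nk}\ge\omega_{nk}/4$ for all $(n,k)$. It is contained in $E_0$, because $|\omega_{nk}-5c_n|<\delta_n$ implies $\omega_{nk}/4>c_n$. It contains $c+\frac1{10}(Y-c)$, where $c$ is the division with $e_{1,0}=3/4$ and $e_{2,nk}=\omega_{nk}/2$. So it is not shy in $Y$. This completes the proof of Theorem~\ref{t3}. \qed

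\section*{References}
\addcontentsline{toc}{section}{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alberti, G. and L. Ambrosio (1999). A geometrical approach to monotone functions in $\R^n$. {\it Mathematische Zeitschrift} 230, 259--316.
\item Anderson, R. M. and W. R. Zame (2001). Genericity with infinitely many parameters. {\it Advances in Theoretical Economics} 1, Article 1.
\item Bewley, T. F. (1972). Existence of equilibria in economies with infinitely many commodities. {\it Journal of Economic Theory} 4, 514--540.
\item Chichilnisky, G. and Y. Zhou (1998). Smooth infinite economies. {\it Journal of Mathematical Economics} 29, 27--42.
\item Covarrubias, E. (2008). Determinacy of equilibria of smooth infinite economies. MPRA Paper 9437.
\item Debreu, G. (1970). Economies with a finite set of equilibria. {\it Econometrica} 38, 387--392.
\item Drusvyatskiy, D. and A. S. Lewis (2011). Generic nondegeneracy in convex optimization. {\it Proceedings of the American Mathematical Society} 139, 2519--2527.
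\item Engl, G. and S. Scotchmer (1996). The core and the hedonic core: equivalence and comparative statics. {\it Journal of Mathematical Economics} 26, 209--248.
\item Evans, L. C. and R. F. Gariepy (1992). {\it Measure Theory and Fine Properties of Functions}. CRC Press.
\item Gretsky, N. E., J. M. Ostroy and W. R. Zame (1999). Perfect competition in the continuous assignment model. {\it Journal of Economic Theory} 88, 60--118.
\item Kehoe, T. J. and D. K. Levine (1985). Comparative statics and perfect foresight in infinite horizon economies. {\it Econometrica} 53, 433--453.
\item Luenberger, D. G. (1992). Benefit functions and duality. {\it Journal of Mathematical Economics} 21, 461--481.
\item Mas-Colell, A. (1986). The price equilibrium existence problem in topological vector lattices. {\it Econometrica} 54, 1039--1053.
\item Mas-Colell, A. and W. R. Zame (1991). Equilibrium theory in infinite dimensional spaces. In {\it Handbook of Mathematical Economics}, Vol.~IV. North-Holland.
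\item Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. {\it Duke Mathematical Journal} 29, 341--346.
\item Negishi, T. (1960). Welfare economics and existence of an equilibrium for a competitive economy. {\it Metroeconomica} 12, 92--97.
\item Pascoa, M. R. and S. R. C. Werlang (1999). Determinacy of equilibria in nonsmooth economies. {\it Journal of Mathematical Economics} 32, 289--302.
\item Rader, T. (1973). Nice demand functions. {\it Econometrica} 41, 913--935.
\item Riedel, F. (2002). Generic determinacy of equilibria with local substitution. Working Paper E02-319, University of California, Berkeley.
\item Rigotti, L. and C. Shannon (2012). Sharing risk and ambiguity. {\it Journal of Economic Theory} 147, 2028--2039.
\item Shannon, C. (1999). Determinacy of competitive equilibria in economies with many commodities. {\it Economic Theory} 14, 29--87.
\item Shannon, C. and W. R. Zame (2002). Quadratic concavity and determinacy of equilibrium. {\it Econometrica} 70, 631--662.
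\end{list}

\end{document}
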